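# Busemann functions in the inhomogeneous corner growth model without the shape theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Emrah, Janjigian and Seppäläinen that constructs the Busemann process of exponential last-passage percolation with rates $a_i+b_j$. We also reprove their description of the semi-infinite geodesics. A single sandwich between two stationary cocycles handles strictly concave directions, linear segments and thin rectangles. The geodesics of these cocycles are located by varying the parameter, so no shape theorem is needed.

**Contents.** 1. Introduction. 2. Last-passage percolation with inhomogeneous exponential weights. 3. Results. 4. Busemann function proofs. 5. Semi-infinite geodesics.

## 1. Introduction

In the corner growth model, each site of $\mathbb Z^2$ carries a random weight, and one maximizes the total weight of an up-right path between two sites. Independent exponential weights with rate $a_i+b_j$ at $(i,j)$ give a solvable model without translation invariance. Its limit shape can have linear segments next to the axes, and a favorable row or column can capture a geodesic.

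Emrah, Janjigian and Seppäläinen [EJS25] determined how these features affect the infinite geodesics. Their central theorem constructs the Busemann process, which consists of the limits of passage-time differences as the endpoint goes to infinity along a direction, a column or a row. This paper gives a simpler proof.

### 1.1. Highlights of main results

1. Theorem 3.1 is the Busemann process theorem [EJS25, Theorem 3.1], with all thirteen parts and the same hypotheses.
2. Theorem 3.2 is the classification, uniqueness and coalescence theorem for geodesics [EJS25, Theorem 3.4].
3. Theorem 3.3 identifies the limit directions of geodesics in the linear segments. It is [EJS25, Theorem 3.6] under a slightly weaker hypothesis.

The statements are due to those authors, and our contribution is the proof. It uses only textbook probability, and the references below serve to give credit. We do not revisit the applications to competition interfaces and queues in [EJS25].

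### 1.2. Background: stationary models and Busemann functions

Newman [New95] brought Busemann functions into percolation theory. For the exponential model, the Burke property of the stationary process was proved in [BCS06], following [CG06], and its inhomogeneous version appears in [Emr16]. The method of trapping passage-time increments between two stationary models comes from [GRSY15, Sep18]. A recent half-space version is in [DSY26]. Cocycles that recover the weights were shown to solve a variational problem in [GRS16]. Their geodesics are usually located through the limit shape [DH14, GRS17, Sep20].

The only earlier proof of Theorem 3.1 that we know is the one in [EJS25], and the theorem has since served as an input to [BEMSS26]. That proof relies on the shape theorems of [EJS21], several coupled environments, identities between primal and dual increments, and exit point lemmas. It treats concave directions, thin rectangles and linear segments by three successive arguments.

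### 1.3. Methods

We use one auxiliary object, the stationary cocycle with parameter $z$.

Every such cocycle dominates the passage times, with equality along its own geodesics. Hence, along a geodesic of the $z$-cocycle, the mean of the $w$-cocycle is nearly minimal at $w=z$. The resulting first-order condition gives the direction of the geodesic (Lemma 4.3). A finite-volume perturbation of this kind appears in the proof of [EJS25, Theorem 3.6], after the Busemann process has been built. We apply it at the start, where it replaces both the shape theorem and the exit point lemmas.

Cocycle geodesics then act as barriers on the two sides of the endpoint. When no direction is available on the left, we use a cocycle that is infinite beyond a column where $a$ attains a new minimum. Reading such a column as a stationary boundary is an idea from [EJS25]. Here it gives a barrier with no probability estimate. Thin rectangles fall under the same argument once the parameters outside the rectangle, which play no role, are made constant.

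For coalescence we follow the duality argument of [Pim16, Sep20, EJS25], but stay inside one quadrant. This removes the need for bi-infinite geodesics, reflected parameters and an invariance principle.

### 1.4. Organization of the paper

Section 2 defines the model and Section 3 states the results. Section 4 proves Theorem 3.1. Section 5 proves Theorems 3.2 and 3.3.

### 1.5. Notation and conventions

A site $v=(v_1,v_2)$ has *level* $|v|=v_1+v_2$. The letter $x$ always denotes $(i,j)$, and $\mathbf 1=e_1+e_2$. The order $\le$ and the minimum $\wedge$ act coordinatewise. Put $R_x^y=\{p\in\mathbb Z^2:x\le p\le y\}$, where $y$ may have infinite coordinates, and $Q_x=R_x^{(\infty,\infty)}$.

Directions are points of the segment $[e_2,e_1]$. For two directions, or two sites on one level, $u\preceq v$ means $u_1\le v_1$, and we say that $u$ is weakly left of $v$. Up-right paths $\pi(n)=(\pi_1(n),\pi_2(n))$ are indexed by level and compared level by level.

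$\mathrm{Exp}(\lambda)$ has rate $\lambda$, and $\mathrm{Exp}(0)$ is the point mass at $\infty$. For $k\le\infty$, write $\underline a_{i:k}=\inf_{i\le r\le k}a_r$, and likewise for $b$. The *mirror image* of a statement is obtained by exchanging the coordinates, exchanging $a$ with $b$, and replacing $z$ by $-z$.

## 2. Last-passage percolation with inhomogeneous exponential weights

### 2.1. Last-passage times and increments

Let $(a_r)_{r\in\mathbb Z}$ and $(b_s)_{s\in\mathbb Z}$ be real sequences such that
$$
\underline a_{i:\infty}+\underline b_{j:\infty}>0\ \text{ for all }i,j,\qquad \frac1n\sum_{r=1}^n\delta_{a_r}\to\alpha,\qquad \frac1n\sum_{s=1}^n\delta_{b_s}\to\beta. \tag{2.1}
$$
The limits are vague, and $\alpha,\beta$ are nonzero subprobability measures. The weights $\omega_{(r,s)}\sim\mathrm{Exp}(a_r+b_s)$ are independent.

For $x\le v$, let $G_{x,v}$ be the largest weight of an up-right path from $x$ to $v$, counting both endpoints. Otherwise put $G_{x,v}=-\infty$. A maximizing path is a *geodesic*. An infinite path is a *semi-infinite geodesic* if all its finite segments are geodesics. Define
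$$
I_{x,v}=G_{x,v}-G_{x+e_1,v},\qquad J_{x,v}=G_{x,v}-G_{x+e_2,v}.
$$
Splitting according to the first step gives
$$
I_{x,v}\wedge J_{x,v}=\omega_x\quad(v\in Q_x\setminus\{x\}),\qquad I_{x,v}=\omega_x+(I_{x+e_2,v}-J_{x+e_1,v})^+\quad(v\ge x+\mathbf 1), \tag{2.2}
$$
and the mirror image of the second identity.

### 2.2. Direction duality

For $z$ in the interval $Z_x=(-\underline a_{i:\infty},\underline b_{j:\infty})$, put
$$
f(z)=\int\frac{\alpha(da)}{(a+z)^2},\qquad g(z)=\int\frac{\beta(db)}{(b-z)^2},\qquad \rho(z)=\frac{(g(z),f(z))}{f(z)+g(z)}.
$$
The map $\rho$ is continuous and strictly increasing for $\preceq$. Its range on $Z_x$ is an interval $]\mathfrak c_1^x,\mathfrak c_2^x[$, whose endpoints are the *critical directions*.

Let $\chi^x$ be the inverse of $\rho$ on this interval. Extend it by $-\underline a_{i:\infty}$ on the *linear segment* $[e_2,\mathfrak c_1^x]$, and by $\underline b_{j:\infty}$ on $[\mathfrak c_2^x,e_1]$. Then $\chi^x$ is continuous and nondecreasing.

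Let $\mathbf i_k^x$ be the first $r\in[i,k]$ with $a_r=\underline a_{i:k}$. Put $\mathbf i_\infty^x=\infty$ if the infimum is not attained. Define $\mathbf j_\ell^x$ from $b$ in the same way.

### 2.3. Labels and closed edges

A *label* $\square$ is a direction $\xi$, possibly with a sign $\pm$, or a symbol $(k,\infty)$ or $(\infty,\ell)$. With the label $(k,\infty)$ we consider only sites in columns $\le k$, and with $(\infty,\ell)$ only sites in rows $\le\ell$. The *parameter* of a label at $x$ is
$$
z_x(\xi)=z_x(\xi\pm)=\chi^x(\xi),\qquad z_x(k,\infty)=-\underline a_{i:k},\qquad z_x(\infty,\ell)=\underline b_{j:\ell}.
$$

We write $v^n\to\xi$ if both coordinates of $v^n$ tend to infinity and $v^n/|v^n|\to\xi$. We write $v^n\to(k,\infty)$ if $v_1^n=k$ eventually and $v_2^n\to\infty$, and similarly for $(\infty,\ell)$.

Call $z$ *admissible* for $R_x^y$ if $a_r+z>0$ for $i\le r<y_1$ and $b_s-z>0$ for $j\le s<y_2$.

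Call the edge $(x,x+e_1)$ *closed* for $\square$ if $a_i+z_x(\square)=0$. This happens in exactly two cases:

- $\square=(k,\infty)$ and $i=\mathbf i_k^x$;
- $\square$ is a direction $\xi\preceq\mathfrak c_1^x$ and $i=\mathbf i_\infty^x$.

Both conditions depend only on the column of $x$. Closed vertical edges are defined by mirror image.

The parameter does not change across an edge that is not closed. Indeed, $\underline a_{i+1:k}=\underline a_{i:k}$ unless $i=\mathbf i_k^x$, and $\chi^{x+e_1}=\chi^x$ on $]\mathfrak c_1^x,e_1]$ in all cases. Following an up-right path from $x$ to $y$ until its first closed edge, we obtain
$$
z_x(\square)\text{ is admissible for }R_x^y\iff\text{the path has no closed edge.} \tag{2.3}
$$

## 3. Results

### 3.1. Busemann functions

Order the labels so that, for $\xi\prec\eta$,
$$
(k,\infty)\prec(k+1,\infty)\prec\xi-\prec\xi+\prec\eta-\prec\eta+\prec(\infty,\ell+1)\prec(\infty,\ell).
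$$
For the process below, write $I_x^\square=B^\square_{x,x+e_1}$ and $J_x^\square=B^\square_{x,x+e_2}$. By convention, $I_x^{(i,\infty)}=J_x^{(\infty,j)}=\infty$. We drop the sign when the values for $\xi-$ and $\xi+$ agree.

**Theorem 3.1.** *There is a $[-\infty,\infty]$-valued process $B^\square_{x,y}$, indexed by sites $x,y$ and labels $\square\in\{\xi\pm,(k,\infty),(\infty,\ell)\}$, with the following properties and their mirror images. The pathwise statements hold on one event of probability one.*

**(a)** *(Positivity.) Let $x\le y$. Then $B^\square_{x,x}=0$, and $B^\square_{x,y}>0$ if $x\ne y$. Moreover, $B^\square_{x,y}=\infty$ if and only if $z_x(\square)$ is not admissible for $R_x^y$. Explicitly, this means that one of the following conditions, or its mirror image, holds:*

- *$\square=(k,\infty)$ and $\mathbf i_k^x<y_1$;*
- *$\square=\xi\pm$ with $\xi\preceq\mathfrak c_1^x$, and $\mathbf i_\infty^x<y_1$.*

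**(b)** *(Cocycle.) If $x\le y$, then $B^\square_{x,y}$ is the sum of $B^\square$ over the edges of any up-right path from $x$ to $y$. For all $x,y$, we have $B^\square_{x,y}=B^\square_{x\wedge y,y}-B^\square_{x\wedge y,x}=-B^\square_{y,x}$.*

**(c)** *(Recovery.) $I_x^\square\wedge J_x^\square=\omega_x$.*

**(d)** *(Recursion.) $I_x^\square=\omega_x+(I^\square_{x+e_2}-J^\square_{x+e_1})^+$.*

**(e)** *(Exceptional directions.) The set $\Lambda_x=\{\xi:(I_x^{\xi-},J_x^{\xi-})\ne(I_x^{\xi+},J_x^{\xi+})\}$ is countable and lies in $]\mathfrak c_1^x,\mathfrak c_2^x[$. For each fixed $\xi$, $\mathbf P(\xi\in\Lambda_x)=0$.*

**(f)** *(Linear segments.) If $x\le y$ and $\xi\preceq\mathfrak c_1^x$, then $B^{\xi\pm}_{x,y}=B^{\mathfrak c_1^x}_{x,y}$.*

**(g)** *(Limits away from the axes.) For every $\xi\in[e_2,e_1]$ and every sequence $v^n\to\xi$,*
$$
I_x^{\xi+}\le\varliminf I_{x,v^n}\le\varlimsup I_{x,v^n}\le I_x^{\xi-},\qquad J_x^{\xi-}\le\varliminf J_{x,v^n}\le\varlimsup J_{x,v^n}\le J_x^{\xi+}.
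$$
*If $\xi\notin\Lambda_p$ for all $p\in R_{x\wedge y}^{x\vee y}$, then $G_{x,v^n}-G_{y,v^n}\to B^\xi_{x,y}$.*

**(h)** *(Limits near the axes.) $G_{x,(k,n)}-G_{y,(k,n)}\to B^{(k,\infty)}_{x,y}$ as $n\to\infty$.*

**(i)** *(Monotonicity.) $I_x^\square$ is nonincreasing and $J_x^\square$ is nondecreasing in $\square$.*

**(j)** *(Equality of thin Busemann functions.) The labels $(k,\infty)$ and $(\mathbf i_k^x,\infty)$ give the same pair $(I_x^\square,J_x^\square)$.*

**(k)** *(Continuity.) $B^{\eta\pm}_{x,y}$ tends to $B^{\xi-}_{x,y}$ as $\eta\uparrow\xi$, and to $B^{\xi+}_{x,y}$ as $\eta\downarrow\xi$. If $x\le y$, then $B^{(k,\infty)}_{x,y}\to B^{\mathfrak c_1^x}_{x,y}$ as $k\to\infty$.*

**(l)** *(Marginals.) $I_x^\square\sim\mathrm{Exp}(a_i+z_x(\square))$ and $J_x^\square\sim\mathrm{Exp}(b_j-z_x(\square))$.*

**(m)** *(Independence.) Suppose that $z_x(\square)$ is admissible for the finite rectangle $R_x^y$. Take a down-right path from its northwest corner to its southeast corner. Then the following variables are mutually independent:*

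- *the values of $B^\square$ on the edges of the path, oriented up or right;*
- *$\omega_p$, for the unit squares $p+[0,1]^2$ of the rectangle below the path;*
- *$I^\square_{p+e_2}\wedge J^\square_{p+e_1}$, for the unit squares above the path.*

The conditions imposed in [EJS25, Theorem 3.1(m)] imply admissibility, so part (m) contains that statement.

### 3.2. Semi-infinite geodesics

The *Busemann geodesic* $\pi^{x,\square}$ starts at $x$. From $p$ it steps by $e_1$ if $I_p^\square<J_p^\square$, and by $e_2$ if $I_p^\square>J_p^\square$. At a tie it takes $e_1$ for the labels $\xi+$ and $(\infty,\ell)$, and $e_2$ otherwise.

**Theorem 3.2.** *Parts (a) and (b) and their mirror images hold almost surely for all $x$.*

**(a)** *(Busemann geodesics.) Every $\pi^{x,\square}$ is a semi-infinite geodesic.*

1. *For all $\xi\in\,]\mathfrak c_1^x,\mathfrak c_2^x[$, we have $\pi^{x,\xi\pm}(n)/n\to\xi$.*
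2. *For $k\ge i$, the path $\pi^{x,(k,\infty)}$ equals $\pi^{x,(\mathbf i_k^x,\infty)}$ and eventually runs along column $\mathbf i_k^x$.*
3. *All limit points of $\pi^{x,\mathfrak c_1^x}(n)/n$ lie in $[e_2,\mathfrak c_1^x]$. The first coordinate of this path tends to infinity if and only if $\mathbf i_\infty^x=\infty$.*

**(b)** *(Directedness and uniqueness.) Every semi-infinite geodesic $\pi$ from $x$ has exactly one of five types: the three below, or the mirror image of type 2 or 3.*

1. *$\pi(n)/n\to\xi\in\,]\mathfrak c_1^x,\mathfrak c_2^x[$. In this case $\pi^{x,\xi-}\preceq\pi\preceq\pi^{x,\xi+}$.*
2. *$\pi$ eventually runs along a column $k$. In this case $k=\mathbf i_k^x$ and $\pi=\pi^{x,(k,\infty)}$.*
3. *$\pi_1(n)\to\infty$ and all limit points of $\pi(n)/n$ lie in $[e_2,\mathfrak c_1^x]$. In this case $\pi=\pi^{x,\mathfrak c_1^x}$.*

**(c)** *(Coalescence.) For fixed $x,y$ and $\xi\in\,]\mathfrak c_1^{x\wedge y},\mathfrak c_2^{x\wedge y}[$, the paths $\pi^{x,\xi}$ and $\pi^{y,\xi}$ coalesce almost surely.*

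**Theorem 3.3.** *Suppose that $(\underline a_{i:n}-\underline a_{i:\infty})\sqrt n/\log n\to\infty$ and that the sequence $s_n=n^{-1}\sum_{r=i}^n(a_r-\underline a_{i:\infty})^{-2}$ is bounded. Put $g_0=\int(b+\underline a_{i:\infty})^{-2}\beta(db)$. Almost surely, the set of limit points of $\pi_1^{x,\mathfrak c_1^x}(n)/n$ is*
$$
\Big[\frac{g_0}{g_0+\varlimsup s_n},\ \frac{g_0}{g_0+\varliminf s_n}\Big].
$$
*The mirror image also holds.*

In place of the first hypothesis, [EJS25] assumes $\underline a_{i:n}-\underline a_{i:\infty}\ge n^{-1/2+\epsilon}$ for large $n$.

## 4. Busemann function proofs

### 4.1. Deterministic preliminaries

Let $D$ be a quadrant or a semi-infinite strip with southwest corner $x$. A *potential* on $D$ is a function $h:D\to\mathbb R$, extended by $+\infty$ to the rest of $Q_x$, such that
$$
h(p)+\omega_p=h(p+e_1)\wedge h(p+e_2)\qquad(p\in D).
$$
Its increments form a recovering cocycle in the usual terminology.

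An *$h$-path* is an infinite up-right path in $D$ that always steps to a neighbor attaining this minimum. One starts from every site of $D$. Summing along paths gives, for $p\le q$ in $D$,
$$
G_{p,q}-\omega_q\le h(q)-h(p),\qquad\text{with equality if an $h$-path from $p$ visits $q$.} \tag{4.1}
$$
In particular, $h$-paths are geodesics. The next lemma is a form of the standard path crossing argument (see [Ras18, Lemma 6.2]).

**Lemma 4.1.** *Let $v\in Q_p\setminus\{p\}$.*

**(a)** *Let $h$ be a potential on $D\ni p$. Suppose that the $h$-paths from $\{p,p+e_1,p+e_2\}\cap D$ are weakly left of $v$ on level $|v|$. Then*
$$
I_{p,v}\le h(p+e_1)-h(p),\qquad J_{p,v}\ge h(p+e_2)-h(p).
$$
*If they are weakly right of $v$, both inequalities are reversed.*

**(b)** *If $u\in Q_p$ is on level $|v|$ and $u\preceq v$, then $I_{p,v}\le I_{p,u}$ and $J_{p,v}\ge J_{p,u}$.*

*Proof.* Suppose that an $h$-path from $p'$ meets a geodesic from $p''\in Q_x$ to $v$ at a site $q$. By (4.1),
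$$
G_{p',v}\ge h(q)-h(p')+G_{q,v},\qquad G_{p'',v}\le h(q)-h(p'')+G_{q,v}.
$$
Hence $G_{p',v}-G_{p'',v}\ge h(p'')-h(p')$.

Apply this with $(p',p'')=(p+e_1,p)$ and with $(p',p'')=(p,p+e_2)$. In each case the $h$-path is weakly right of the geodesic on level $|p|+1$ and weakly left of it on level $|v|$, so they meet. If $p+e_1\notin D$, or if $p+e_2\not\le v$, the corresponding inequality is trivial. The reversed inequalities are the mirror image.

For (b), use the same argument with $h=-G_{\cdot,u}$ on $R_p^u$. This function satisfies the potential equation except at $u$, where its paths end. ∎

### 4.2. Increment-stationary exponential LPP

Let $z$ be admissible for $R=R_x^y$, which may be infinite. At $p=(r,s)$, assign the *rate* $a_r+z$ to the edge $(p,p+e_1)$ and the rate $b_s-z$ to the edge $(p,p+e_2)$. Assign the rate $a_r+b_s$ to the square $p+[0,1]^2$.

Take independent exponential variables with these rates for the edges on the south and west sides of $R$ and for its squares. Denote the square variables by $\omega_p^*$. Put $h(x)=0$, use the edge variables as the increments of $h$ along those two sides, and define
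$$
h(p+\mathbf 1)=\omega_p^*+h(p+e_1)\vee h(p+e_2),\qquad \hat\omega_p=h(p+e_1)\wedge h(p+e_2)-h(p). \tag{4.2}
$$
Let $\mu_R^z$ be the law of $h$. A potential with this law is called *stationary with parameter $z$*.

**Lemma 4.2** (Burke property).

**(a)** *Take a down-right path from the northwest to the southeast corner of a finite rectangle $R_x^{y'}\subset R$. The increments of $h$ on its edges, the $\hat\omega_p$ of the squares below it, and the $\omega_p^*$ of the squares above it are independent exponential variables with the assigned rates.*

**(b)** *On an extension of the probability space of $\omega$, a stationary potential exists in each of these cases and their mirror images:*

- *$D=Q_x$, with any parameter $z\in Z_x$;*
- *$D=R_x^{(m,\infty)}$, with parameter $z=-a_m$, provided $a_m<a_r$ for $i\le r<m$.*

*Proof.* Part (a) holds by construction for the path along the west and south sides. Every other path is reached from this one by moving across one square at a time. Such a move replaces the south increment, west increment and square variable $(I,J,W)$ by
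$$
\big(W+(I-J)^+,\ W+(J-I)^+,\ I\wedge J\big).
$$
The variables $I-J$, $I\wedge J$ and $W$ are independent, and the last two have the same law. The move exchanges those two, so it preserves the joint law.

For (b), construct $h$ on $D$, set $h=\infty$ off $D$, and define $\hat\omega_p$ by (4.2) for all $p\in D$. On column $m$ of the strip, $\hat\omega_p$ is a vertical increment, of rate $b_s-z=a_m+b_s$. Applying (a) to paths along north and east sides shows, in both cases, that $\hat\omega$ has the law of $\omega|_D$. Now sample $h$ from its conditional law given $\hat\omega=\omega|_D$. ∎

In the strip, the infinite increments out of column $m$ also have the assigned rate, namely $a_m+z=0$.

### 4.3. Directions of stationary paths

**Lemma 4.3.** *Let $h$ be a stationary potential on $Q_x$ with parameter $z$. Let $L_n$ be the list of rates $a_{i+t}+z$ and $b_{j+t}-z$ for $0\le t\le n$, and let $\lambda_n=\min L_n$. Assume that*
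$$
\sum_{\lambda\in L_n}\lambda^{-2}=O(n),\qquad \lambda_n\sqrt n/\log n\to\infty. \tag{4.3}
$$
*Then almost surely every $h$-path satisfies $\Delta(\pi(n))=o(n)$, where*
$$
\Delta(v)=\sum_{r=i}^{v_1-1}(a_r+z)^{-2}-\sum_{s=j}^{v_2-1}(b_s-z)^{-2}.
$$
*In particular, if $z\in Z_x$, then almost surely every $h$-path satisfies $\pi(n)/n\to\rho(z)$.*

*Proof.* Shift the indices so that $x=0$. Choose $\delta=\delta_n$ with $n^{-1/2}\log n\ll\delta_n\ll\lambda_n$. For large $n$, each $w\in\{z,z-\delta,z+\delta\}$ is admissible for $R=R_0^{(n+1,n+1)}$, with rates at least half those of $z$. Let $h^w$ have law $\mu_R^w$, and let $v\in Q_0$ have level $n$.

Go from $0$ to $v$ first horizontally and then vertically. By Lemma 4.2(a), each leg contributes to $h^w(v)$ a sum of independent exponentials with variance $O(n)$. The total mean is
$$
M_w(v)=\sum_{r=0}^{v_1-1}\frac1{a_r+w}+\sum_{s=0}^{v_2-1}\frac1{b_s-w}.
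$$
A sum $S$ of independent exponentials with variance at most $\sigma^2$ satisfies $\mathbf E e^{\pm(S-\mathbf ES)/(2\sigma)}\le e^{1/4}$, because $e^{-u}/(1-u)\le e^{u^2}$ for $|u|\le1/2$. So $\mathbf P(|S-\mathbf ES|>8\sigma\log n)\le3n^{-4}$. Consequently, for a constant $C$,
$$
\mathbf P\big(|h^w(v)-M_w(v)|>C\sqrt n\log n\big)\le6n^{-4}.
$$

The weights $\hat\omega$ of $h^w$ on $R_0^v$ are a copy of $\omega$. By (4.1), $h^w(v)$ therefore dominates $G_{0,v}-\omega_v$ stochastically. The Borel–Cantelli lemma now shows that almost surely, for all large $n$ and all $v\in Q_0$ on level $n$,
$$
h(v)\ge M_z(v)-C\sqrt n\log n,\qquad G_{0,v}-\omega_v\le M_{z\pm\delta}(v)+C\sqrt n\log n.
$$
If $v$ lies on an $h$-path from $p$, then $h(v)-h(p)=G_{p,v}-\omega_v\le G_{0,v}-\omega_v$. For both signs we conclude that
$$
M_{z\pm\delta}(v)-M_z(v)\ge-2C\sqrt n\log n-h(p)=-o(\delta n).
$$
On the other hand, $(\lambda\pm\delta)^{-1}-\lambda^{-1}=\mp\delta\lambda^{-2}(1+O(\delta/\lambda_n))$ for $\lambda\in L_n$. By (4.3), the left side above equals $\mp\delta\Delta(v)+o(\delta n)$. Thus $\Delta(v)=o(n)$.

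If $z\in Z_x$, the rates are bounded away from zero, so (4.3) holds. By (2.1), $\Delta(v)=v_1f(z)-v_2g(z)+o(n)$ uniformly on level $n$. This gives the direction $\rho(z)$. ∎

### 4.4. Limits of LPP increments

We repeatedly use the following fact about $[0,\infty]$-valued random variables:
$$
\text{if $X\le Y$ a.s. and $X,Y$ have the same law, then $X=Y$ a.s.} \tag{4.4}
$$

**Proposition 4.4.** *Fix a label $\square$ without a sign.*

**(a)** *Almost surely, for all $x$ and all sequences $v^n\to\square$, the increments $I_{x,v^n}$ and $J_{x,v^n}$ converge to limits $I_x^\square$ and $J_x^\square$ that do not depend on the sequence. Their laws are $\mathrm{Exp}(a_i+z)$ and $\mathrm{Exp}(b_j-z)$, where $z=z_x(\square)$.*

**(b)** *If $z$ is admissible for $R=R_x^y$, then the limits on the edges of $R$ are the increments of a function with law $\mu_R^z$.*

*Proof.* Fix $x$. If $\square=(k,\infty)$, replace $a_r$ by $a_k$ for all $r>k$, and put $\xi=e_2$. This preserves (2.1), with $\alpha=\delta_{a_k}$, and changes none of the passage times in question. Treat $(\infty,\ell)$ by mirror image. In every case we now have
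$$
v^n/|v^n|\to\xi,\qquad z=\chi^x(\xi).
$$

*Two barriers.* Let $\epsilon>0$. We find a stationary potential $h^-$ with corner $x$ and parameter $w^-\in(z-\epsilon,z]$ that almost surely has the following property: for every sequence $v^n\to\square$, each $h^-$-path passes weakly left of $v^n$ for all large $n$.

- If $\xi\succ\mathfrak c_1^x$, choose $w^-\in Z_x\cap(z-\epsilon,z)$ and use the quadrant. By Lemma 4.3, the paths have direction $\rho(w^-)\prec\xi$.
- If $\xi\preceq\mathfrak c_1^x$, then $z=-\underline a_{i:\infty}$. Let $m\ge i$ be the first index with $a_m+z<\epsilon$. Use the strip $R_x^{(m,\infty)}$ with $w^-=-a_m$. Its paths stay in columns $\le m$. Also $v_1^n\ge m$ eventually, since either $v_1^n\to\infty$, or $\square=(k,\infty)$ and $m\le k$.

The mirror image gives a potential $h^+$ with parameter $w^+\in[z,z+\epsilon)$ whose paths pass weakly right of $v^n$. Take $h^-$ and $h^+$ conditionally independent given $\omega$.

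*The sandwich.* Let $\underline I_p$ and $\overline I_p$ be the smallest and largest limit points of $I_{p,v^n}$ over all sequences $v^n\to\square$. They are measurable functions of $\omega$, being limits of infima and suprema over a decreasing sequence of deterministic sets of endpoints. For $p$ in the domains of both potentials, Lemma 4.1(a) gives
$$
h^+(p+e_1)-h^+(p)\le\underline I_p\le\overline I_p\le h^-(p+e_1)-h^-(p). \tag{4.5}
$$
The corresponding statement for $J$ has $h^+$ and $h^-$ exchanged.

At $p=x$, the outer terms of (4.5) have laws $\mathrm{Exp}(a_i+w^\pm)$. Letting $\epsilon\to0$ shows that $\underline I_x$ and $\overline I_x$ both have law $\mathrm{Exp}(a_i+z)$, even when this rate is zero. By (4.4) they agree. The same argument applies to $J$. Since $x$ was arbitrary, (a) follows.

For (b) we may take $R$ finite. By admissibility, both domains contain $R$ when $\epsilon$ is small. On each edge of $R$, the two bounds in the sandwich are ordered, and their means differ by $O(\epsilon)$. The limit on that edge is therefore within $O(\epsilon)$ of the increment of $h^-$ in $L^1$. Finally, $\mu_R^{w^-}\to\mu_R^z$ weakly by the construction (4.2). ∎

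### 4.5. Construction of the Busemann process

*Proof of Theorem 3.1.* Choose a countable dense set $\mathcal U\subset[e_2,e_1]$ containing $e_1$, $e_2$ and all critical directions. Call a label *basic* if it belongs to $\mathcal U$ or has the form $(k,\infty)$ or $(\infty,\ell)$. We work on the event where Proposition 4.4(a) holds for all basic labels, and discard countably many further null sets below. Arguments given for $I$ or for columns also apply in mirror image.

*Monotonicity and one-sided limits.* Apply Lemma 4.1(b) to endpoints on a common level. It shows that $I_x^\square$ is nonincreasing and $J_x^\square$ is nondecreasing over the basic labels.

Define $(I_x^{\xi-},J_x^{\xi-})$ as the limit of $(I_x^\eta,J_x^\eta)$ as $\eta\uparrow\xi$ in $\mathcal U\setminus\{\xi\}$. Define the pair for $\xi+$ using $\eta\downarrow\xi$. At the endpoints, let $e_2-$ mean $e_2$ and $e_1+$ mean $e_1$. This gives (i), the countability in (e), and the first statement of (k) on single edges.

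If $v^n\to\xi$ and $\eta\in\mathcal U$ satisfies $\eta\prec\xi$, choose $u^n\to\eta$ with $|u^n|=|v^n|$. Lemma 4.1(b) gives $\varlimsup I_{x,v^n}\le I_x^\eta$. Letting $\eta\uparrow\xi$ proves one inequality in (g), and the others follow in the same way. For $e_2-$ and $e_1+$, they follow directly from Proposition 4.4(a).

*Equalities.* For a fixed $\xi$, both $I_x^{\xi\pm}$ have law $\mathrm{Exp}(a_i+\chi^x(\xi))$, by continuity of $\chi^x$. By (4.4) and the inequalities in (g), they almost surely equal each other and the limit in Proposition 4.4. This proves (l) and the last statement of (e).

Similarly, (j) follows from (4.4), because its two labels are ordered and have the same parameter. Since $z_x(k,\infty)\to\chi^x(\mathfrak c_1^x)$, the same reasoning gives $\lim_kI_x^{(k,\infty)}=I_x^{\mathfrak c_1^x+}$, and likewise for $J$. Monotonicity then forces
$$
(I_x^{\xi\pm},J_x^{\xi\pm})=(I_x^{e_2},J_x^{e_2})=\lim_{k\to\infty}(I_x^{(k,\infty)},J_x^{(k,\infty)})\qquad\text{for all }\xi\preceq\mathfrak c_1^x. \tag{4.6}
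$$
This completes (e).

*Infinite values.* We claim that $I_x^\square=\infty$ exactly when $(x,x+e_1)$ is closed. For basic labels this follows from (l), and for $\xi\preceq\mathfrak c_1^x$ from (4.6). If $\xi\succ\mathfrak c_1^x$, the edge is not closed, and $I_x^{\xi\pm}\le I_x^\eta<\infty$ for any $\eta\in\mathcal U\cap\,]\mathfrak c_1^x,\xi[$.

*Algebraic identities.* Minima and sums are continuous on $[0,\infty]$. Hence the first identity in (2.2) survives both limits and gives (c). For the same reason, the sum of the edge values along an up-right path from $x$ to $y$ does not depend on the path. Define $B^\square_{x,y}$ to be this sum. Part (a) follows from (c), the preceding paragraph and (2.3).

For general $x,y$, use the formula in (b) as the definition. Its two terms cannot both be infinite. By (a), that would require $a_r+z=0=b_s-z$ for some $r,s$, contrary to (2.1).

The two edge values on the right side of (d) cannot both be infinite either. Closedness depends only on the column or row, so $I_x^\square$ and $J_x^\square$ would then both be infinite, contrary to (c). Thus (d) follows from (2.2).

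Summing the single-edge limits along paths from $x\wedge y$ to $x$ and to $y$ now gives (h), the rest of (g), and the first statement of (k).

*Linear segments and independence.* Let $x\le y$ and $\xi\preceq\mathfrak c_1^x$. If $y_1>\mathbf i_\infty^x$, both sides of (f) are infinite. Otherwise $\mathfrak c_1^p=\mathfrak c_1^x$ throughout $R_x^y$, and (f) follows from (4.6). Summing (4.6) along a path also gives $B^{(k,\infty)}_{x,y}\to B^{e_2}_{x,y}=B^{\mathfrak c_1^x}_{x,y}$, which completes (k).

Finally, in the setting of (m), the function $h=B^\square_{x,\cdot}$ has law $\mu^z_{R_x^y}$ with $z=z_x(\square)$, by Proposition 4.4(b). For this function, $\hat\omega_p=\omega_p$ by (c), and $\omega_p^*=I^\square_{p+e_2}\wedge J^\square_{p+e_1}$ by (4.2). So (m) is Lemma 4.2(a). ∎

## 5. Semi-infinite geodesics

### 5.1. Directedness and uniqueness

By Theorem 3.1(a)–(c), $h=B^\square_{x,\cdot}$ is a potential on the quadrant or strip where it is finite. Since $\pi^{x,\square}$ is an $h$-path, it is a semi-infinite geodesic.

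Almost surely, no basic label has a tie at any site $p$. Indeed, either exactly one of $I_p^\square,J_p^\square$ is infinite, or they are independent with densities. Comparing steps at common sites and using Theorem 3.1(i), we get
$$
\pi^{x,\square}\preceq\pi^{x,\square'}\qquad\text{if $\square\preceq\square'$ and at least one of the labels is basic.} \tag{5.1}
$$

*Proof of Theorem 3.2(a).* For $\xi\in\mathcal U\cap\,]\mathfrak c_1^x,\mathfrak c_2^x[$, the potential $B^\xi_{x,\cdot}$ is stationary with parameter $\chi^x(\xi)\in Z_x$. Lemma 4.3 gives $\pi^{x,\xi}(n)/n\to\xi$. By (5.1), this extends to all of item 1 and gives the first statement of item 3.

For item 2, put $m=\mathbf i_k^x$. We have $\mathbf i_k^p=m$ whenever $i\le p_1\le m$, and the horizontal edges out of column $m$ are closed. So both paths stay in columns $\le m$, and they agree by Theorem 3.1(j).

Suppose they eventually run along a column $r<m$. Then $J^{(k,\infty)}_{(r,s)}=\omega_{(r,s)}$ for all large $s$. Each side is a sequence of independent exponentials with bounded variances. By the strong law and (2.1), their averages converge almost surely to
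$$
\int\frac{\beta(db)}{b+a_m}\qquad\text{and}\qquad\int\frac{\beta(db)}{b+a_r},
$$
respectively. These differ because $a_m<a_r$, a contradiction.

To finish item 3, note that if $\mathbf i_\infty^x<\infty$, closed edges prevent $\pi^{x,\mathfrak c_1^x}$ from passing that column. Otherwise $\mathbf i_k^x\to\infty$. Then item 2 and (5.1) show that the path passes every column. ∎

*Proof of Theorem 3.2(b).* If $\pi$ steps from $p$ to $p+e_1$, then $I_{p,\pi(n)}=\omega_p$ for all $n>|p|$. The same holds for $J$ at vertical steps.

Suppose $\pi$ eventually runs along column $k$. By Theorem 3.1(h), each of its steps has $B^{(k,\infty)}$-value $\omega_p$. There are no ties, so $\pi=\pi^{x,(k,\infty)}$. Part (a) gives $k=\mathbf i_k^x$. Rows are symmetric.

Otherwise both coordinates of $\pi$ tend to infinity, and a subsequence of $\pi(n)$ tends to some $\xi$. At a horizontal step of $\pi$ from $p$, Theorem 3.1(g) gives $I_p^{\xi+}\le\omega_p\le J_p^{\xi+}$. So the $\xi+$ rule also steps horizontally at $p$. Together with the mirror image, this yields
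$$
\pi^{x,\xi-}\preceq\pi\preceq\pi^{x,\xi+}.
$$
If $\xi\in\,]\mathfrak c_1^x,\mathfrak c_2^x[$, part (a) shows that $\pi$ has type 1.

Suppose $\xi\preceq\mathfrak c_1^x$. The path $\pi^{x,\mathfrak c_1^x}$ never passes column $\mathbf i_\infty^x$, so $\mathfrak c_1^p=\mathfrak c_1^x$ at all its sites. By (4.6), both bounding paths equal $\pi^{x,\mathfrak c_1^x}$, and $\pi$ has type 3. The case $\xi\succeq\mathfrak c_2^x$ is the mirror image. The five types are mutually exclusive because $\mathfrak c_1^x\prec\mathfrak c_2^x$. ∎

### 5.2. Asymptotic directions in the linear segments

*Proof of Theorem 3.3.* The hypotheses imply that $\mathbf i_\infty^x=\infty$ and that $z=-\underline a_{i:\infty}$ is admissible for $Q_x$. They also imply (4.3). So Lemma 4.3 applies to $B^{\mathfrak c_1^x}_{x,\cdot}$.

Write $m_n=\pi_1^{x,\mathfrak c_1^x}(n)$, which tends to infinity by Theorem 3.2(a). The lemma and (2.1) give $m_ns_{m_n-1}-(n-m_n)g_0=o(n)$. That is,
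$$
\frac{m_n}n=\frac{g_0}{g_0+s_{m_n-1}}+o(1).
$$
Since $m_n$ takes every large integer value, the lower and upper limits are as stated. Consecutive values of $m_n/n$ differ by $O(1/n)$, so every intermediate value is also a limit point. ∎

### 5.3. Dual paths and coalescence

*Proof of Theorem 3.2(c).* We may assume $\xi\in\mathcal U$. Two Busemann geodesics with label $\xi$ coincide once they meet. For every $p\ge x\wedge y$, we have $\xi\in\,]\mathfrak c_1^p,\mathfrak c_2^p[$. By mirror symmetry and transitivity, it suffices to show that the geodesics from $p$ and $p+e_1$ meet. Shift the indices so that $p=0$, and call these geodesics $\pi$ and $\pi'$.

The potential $h=B^\xi_{0,\cdot}$ is stationary with parameter $z=\chi^0(\xi)\in Z_0$. By (4.2), its square variables $\omega^*$ form a copy of $\omega|_{Q_0}$. They are independent of the increments $X_t=h((t+1)e_1)-h(te_1)$. Let $G^*$ denote passage times for $\omega^*$.

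Let $d(q)\in\{e_1,e_2\}$ be the Busemann step at $q$, and put $H(q)=h(q+\mathbf 1)$. For $q\in Q_0$, equation (4.2) becomes
$$
H(q)=\omega_q^*+H(q-e_1)\vee H(q-e_2)=\omega_q^*+H(q-d(q)). \tag{5.2}
$$

Suppose that $\pi$ and $\pi'$ never meet. Then $d(0)=e_2$, and $\pi$ stays strictly left of $\pi'$. Call a site $q$ on level $n\ge0$ *separating* if
$$
\pi_1(n+1)\le q_1<\pi_1'(n+1).
$$
Every such level has a separating site, all separating sites lie in $Q_0$, and the only one on level $0$ is the origin.

If $q$ is separating on level $n\ge1$, then so is $q-d(q)$. To see this, note that $\pi_1(n)\le q_1\le\pi_1'(n)$. Equality on the left forces $d(q)=e_2$, and equality on the right forces $d(q)=e_1$.

Choose a separating site $q^n$ on each level. By Lemma 4.3, $q^n\to\xi$. Iterating the last expression in (5.2) leads from $q^n$ through the origin to $-e_2$. Therefore
$$
H(q^n)\le h(e_1)+G^*_{0,q^n}.
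$$
The middle expression in (5.2) gives, for fixed $r\ge1$ and large $n$,
$$
H(q^n)\ge h((r+1)e_1)+G^*_{re_1,q^n}.
$$
Subtract these bounds and let $n\to\infty$. Proposition 4.4 for $\omega^*$ holds for all sequences at once, so it applies to the random sequence $q^n$. We obtain
$$
X_1+\dots+X_r\le X_0^*+\dots+X_{r-1}^*\qquad\text{for all }r\ge1,
$$
where $X_t^*$ is the Busemann increment of $\omega^*$ in direction $\xi$ on the edge $(te_1,(t+1)e_1)$. All the variables $X_t,X_t^*$ are independent, and both $X_t$ and $X_t^*$ have law $\mathrm{Exp}(a_t+z)$.

Thus, if the two geodesics do not meet, the walk $S_r=\sum_{t=1}^r(X_t-X_t^*)$ is bounded above by $X_0^*$. The steps of $S$ are independent and symmetric. If $S$ were bounded above with positive probability, Kolmogorov's zero–one law and symmetry would make it bounded almost surely. But $\alpha\ne0$, so $a_t$ is bounded along a subsequence. By the second Borel–Cantelli lemma, the steps of $S$ are almost surely unbounded. Hence $\pi$ and $\pi'$ meet almost surely. ∎

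## References

[BCS06] M. Balázs, E. Cator and T. Seppäläinen. Cube root fluctuations for the corner growth model associated to the exclusion process. *Electron. J. Probab.* 11 (2006), 1094–1132.

[BEMSS26] E. Bates, E. Emrah, J. Martin, T. Seppäläinen and E. Sorensen. Permutation invariance in last-passage percolation and the distribution of the Busemann process. *Probab. Theory Related Fields* (2026). arXiv:2506.12641.

[CG06] E. Cator and P. Groeneboom. Second class particles and cube root asymptotics for Hammersley's process. *Ann. Probab.* 34 (2006), 1273–1295.

[DH14] M. Damron and J. Hanson. Busemann functions and infinite geodesics in two-dimensional first-passage percolation. *Comm. Math. Phys.* 325 (2014), 917–963.

[DSY26] S. Das, E. Sorensen and Z. Yang. Invariant measures for half-space geometric LPP: classification and the one force–one solution principle. arXiv:2605.22787.

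[Emr16] E. Emrah. Limit shapes for inhomogeneous corner growth models with exponential and geometric weights. *Electron. Commun. Probab.* 21 (2016), no. 42.

[EJS21] E. Emrah, C. Janjigian and T. Seppäläinen. Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model. *Electron. J. Probab.* 26 (2021), no. 33.

[EJS25] E. Emrah, C. Janjigian and T. Seppäläinen. Anomalous geodesics in the inhomogeneous corner growth model. *Comm. Math. Phys.* 406 (2025), no. 316. arXiv:2408.13382. Theorem numbers refer to the arXiv version.

[GRS16] N. Georgiou, F. Rassoul-Agha and T. Seppäläinen. Variational formulas and cocycle solutions for directed polymer and percolation models. *Comm. Math. Phys.* 346 (2016), 741–779.

[GRS17] N. Georgiou, F. Rassoul-Agha and T. Seppäläinen. Geodesics and the competition interface for the corner growth model. *Probab. Theory Related Fields* 169 (2017), 223–255.

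[GRSY15] N. Georgiou, F. Rassoul-Agha, T. Seppäläinen and A. Yilmaz. Ratios of partition functions for the log-gamma polymer. *Ann. Probab.* 43 (2015), 2282–2331.

[New95] C. M. Newman. A surface view of first-passage percolation. *Proc. International Congress of Mathematicians (Zürich, 1994)*, Birkhäuser, 1995, 1017–1023.

[Pim16] L. P. R. Pimentel. Duality between coalescence times and exit points in last-passage percolation models. *Ann. Probab.* 44 (2016), 3187–3206.

[Ras18] F. Rassoul-Agha. Busemann functions, geodesics, and the competition interface for directed last-passage percolation. *Proc. Sympos. Appl. Math.* 75 (2018), 95–132.

[Sep18] T. Seppäläinen. The corner growth model with exponential weights. *Proc. Sympos. Appl. Math.* 75 (2018), 133–201.

[Sep20] T. Seppäläinen. Existence, uniqueness and coalescence of directed planar geodesics: proof via the increment-stationary growth process. *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020), 1775–1791.
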